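\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\mathrm P}
\newcommand{\ex}{\mathrm E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable matchings under correlated preferences]{On the imbalance that makes a stable matching almost unique under correlated preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashlagi, Kanoria and Leshno, and then Pittel, proved that with independent uniform preferences and unequal numbers of men and women, few members have more than one stable partner. We let the utilities be arbitrary bounded functions of the members' random types, perturbed by independent shocks with a bounded density. We show that in every such market of size $n$, an imbalance much larger than $n^{2/3}$ leaves only $o(n)$ members with several stable partners, and that the order $n^{2/3}$ is exact. If the numbers of men and women are Poisson, no imbalance is needed.
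\end{abstract}

\maketitle

\section{Introduction and main results}

A marriage market consists of $n_1$ men and $n_2$ women. Each member ranks the other side strictly, and prefers any partner to being single. A pair \emph{blocks} a matching if its two members prefer each other to their assigned partners, and a matching with no blocking pair is \emph{stable}. The proposal algorithm of Gale and Shapley \cite{GS} produces the man-optimal stable matching $\M_1$ when men propose, and the woman-optimal one $\M_2$ when women do. We study
\[
W(n_1,n_2)=|\M_1\setminus\M_2|,
\]
which is the number of women, and also of men, with more than one stable partner.

Roth and Peranson \cite{RP} found the corresponding number to be tiny in the American market for medical residents. Yet for independent uniform preferences and $n_1=n_2=n$, a typical member has about $\log n$ stable partners; see Knuth, Motwani and Pittel \cite{KMP} and Pittel \cite{Pit1}. Ashlagi, Kanoria and Leshno \cite{AKL} discovered that this depends on exact balance: for uniform preferences one extra woman already gives $W=o(n)$ with high probability (w.h.p.). Pittel \cite{Pit2} treated the unbalanced problem through integral formulas. He found the expected number of stable matchings, and obtained $W=o(n)$ by counting rotations when $n_2-n_1\ge n_1^{1/2}(\log n_1)^{-\gamma}$, $\gamma<1$.

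The authors of \cite{AKL} suggested that the core, i.e.\ the set of stable matchings, is likely to be small in any market. In \cite{Pit2} the uniform case is offered as a benchmark for more realistic preferences. Beyond that case, Immorlica and Mahdian \cite{IM} and Kojima and Pathak \cite{KP} proved $W=o(n)$ when one side has short lists, and Azevedo and Leshno \cite{AL} proved generic uniqueness for a fixed number of large colleges. For one-to-one markets with long lists, Lee \cite{Lee} showed that with common and private values most members get nearly equal \emph{utilities} from all their stable partners. Gimbert, Mathieu and Mauras \cite{GMM} bounded the number of stable pairs in several correlated models, and \cite{ABSTZ} reports simulations with small cores in unbalanced tiered markets. In the other direction, localized preferences can produce large cores (Rheingans-Yoo \cite{RY}), and Mallows preferences produce exponentially many stable matchings (Hoffman, Levy and Mossel \cite{HLM}).

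In this paper we determine how large an imbalance guarantees a small core in the general random utility model. Men have i.i.d.\ types $a_m$ and women have i.i.d.\ types $b_w$, drawn from two arbitrary probability spaces. Each pair has two \emph{shocks} $X_{mw},Y_{mw}$, uniform on $(0,1)$. All these variables are independent. The utility of $w$ to $m$, and of $m$ to $w$, are
\[
U_{mw}=u(a_m,b_w,X_{mw}),\qquad V_{mw}=v(a_m,b_w,Y_{mw}),
\]
where $u,v$ are measurable and strictly decreasing in the last argument. Being single has utility $-\infty$. The functions and the type distributions do not depend on $n_1,n_2$. For $\beta\in(0,1]$, call the model \emph{$\beta$-regular} if there are $R,\sigma>0$ such that, for $f\in\{u,v\}$, all types, and all $s\in(0,1)$,
\begin{equation}\label{reg}
|f(a,b,s)-f(a',b',s)|\le R,\qquad f(a,b,s/2)-f(a,b,s)\ge\sigma s^{\beta}.
\end{equation}
The main example is
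\begin{equation}\label{add}
U_{mw}=u_0(a_m,b_w)+\xi_{mw},\qquad V_{mw}=v_0(a_m,b_w)+\zeta_{mw},
\end{equation}
with $u_0,v_0$ \emph{any} bounded measurable functions, and $\xi,\zeta$ independent i.i.d.\ arrays. If $\xi,\zeta$ have bounded densities, the model is $1$-regular, however small the shocks are. If they are Gaussian, Gumbel or exponential, it is $\beta$-regular for every $\beta\in(0,1]$. Uniform preferences, tiers, common values and distances in a bounded metric space all have the form \eqref{add}.

We write $f\ll g$ for $f/g\to0$.

\begin{Theorem}\label{main}
In every $\beta$-regular model, if $n=\max(n_1,n_2)\to\infty$ and
\[
|n_2-n_1|\gg n^{2\beta/(2+\beta)},
\]
then $\ex W(n_1,n_2)=o(n)$. In particular, $|n_2-n_1|\gg n^{2/3}$ suffices for every model \eqref{add} whose shocks have bounded densities.
\end{Theorem}

We deduce this from a statement which holds near balance as well.

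\begin{Theorem}\label{window}
In every $\beta$-regular model, if $n\to\infty$, $n_1\le 2n$ and $n^{\beta/(2+\beta)}\ll J\le n^{1/2}$, then
\[
\frac1J\sum_{j=1}^J\ex W(n_1,n+j)=o(n).
\]
Consequently, if $n_1,n_2$ are independent Poisson variables with means $\nu_1\le\nu_2$, and $\nu_2\to\infty$, then $W/\nu_2\to0$ in probability.
\end{Theorem}

Our last theorem shows that the order $n^{2/3}$ cannot be lowered at all.

\begin{Theorem}\label{sharp}
For every sequence of positive integers $k(n)\ll n^{2/3}$ there is a model \eqref{add}, with shocks uniform on a unit interval, such that
\[
\limsup_{n\to\infty}\,n^{-1}\,\ex W\bigl(n,n+k(n)\bigr)=1.
\]
\end{Theorem}

{\bf Notes.} (1) Theorem \ref{main} covers every limiting ratio $n_2/n_1\ne1$, including the ratios at which a tier or a submarket is balanced on average. For probit and logit preferences it needs only an imbalance $n^{\eps}$. It does not recover the imbalance $1$ of \cite{AKL}, and by Theorem \ref{sharp} no theorem for all bounded shock densities can. We prove sharpness only for $\beta=1$.

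(2) When men propose, a woman can profit from misreporting her list only if she has several stable husbands \cite{RS}. So in the markets of Theorems \ref{main} and \ref{window} only $o(n)$ members can profit from a unilateral misreport.

\smallskip
Here is the idea behind Theorem \ref{window}. If a woman has several stable husbands, her mere presence lifts the best of them, in $\M_1$, from a wife he ranks below her to one he ranks above her. She is exchangeable with many other women, so the probability of such an influence is bounded by a sampling fluctuation. This is the mechanism of the square-root bound on the total influence of a monotone Boolean function; it is also akin to the rounding argument of Aizenman and Wehr \cite{AW}. The bound is useful only if her husband can be located in advance in a small pool of men. The main work is to construct such pools without knowing what the stable matchings look like.

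We use four classical facts, found in \cite{GI,RS}. The first three hold for incomplete lists too.
\begin{itemize}
\item[(F1)] The outcome of the proposal algorithm does not depend on the order of proposals. The same members are married in all stable matchings.
\item[(F2)] Adding a woman makes no man worse off in $\M_1$.
\item[(F3)] No man can get a better wife in $\M_1$ by changing his own list \cite{DF}.
\item[(F4)] There is a sequence of stable matchings from $\M_1$ to $\M_2$ such that, at each step, every man who changes partners moves to the first woman below his wife on his list who prefers him to her husband \cite{IL}.
\end{itemize}
The letters $C,c$ denote positive constants that may change from line to line. In Section \ref{sec3} they depend only on $\beta,\sigma,R$.

\section{Proof of Theorem \ref{main}}

We assume Theorem \ref{window}, and show that $\ex W$ is almost decreasing in the imbalance. Fix the men's types. A woman is then described by
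\[
z=\bigl(b,(X_m,Y_m)_{m\le n_1}\bigr),
\]
and the women are i.i.d. Say that a woman is \emph{wanted} under a matching if some man prefers her to his wife.

Let $n_2=n_1+k$, $k\ge0$. Let $\mathbf w$ be the list of descriptions of the wives of men $1,\dots,n_1$ in $\M_1$. Let $\rho=\rho(\mathbf w)$ be the probability that an independent woman is not wanted under $\M_1$.

\begin{Lemma}\label{tilt}
There is a measure $\nu$, not depending on $k$, such that $\mathbf w$ has the law $c_k\rho^k\,d\nu$, where $c_k=(n_1+k)!/k!$. Given $\mathbf w$, the single women are i.i.d., each conditioned on not being wanted. For $k\ge1$ we have $\ex[k/\rho]\le n_1+k$.
\end{Lemma}

\begin{proof}
Single women receive no proposals. So a given injection is $\M_1$ if and only if it is man-optimal in the balanced market that it spans, and none of the other $k$ women is wanted. There are $c_k$ injections, which proves the first two claims. Finally $\ex[1/\rho]\le c_k\int\rho^{k-1}d\nu=c_k/c_{k-1}$.
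\end{proof}

The proof uses only that the women are i.i.d.\ and that there are no ties. The factor $\rho^k$ generalizes the factor $\prod_h(1-x_h)^{n_2-n_1}$ in the integrals of \cite{Pit2}.

For $k\ge1$, the density of the law of $\mathbf w$ at imbalance $k+j$, with respect to its law at imbalance $k$, has second moment
\[
\frac{c_{k+j}^2}{c_k\,c_{k+2j}}\le\prod_{i=1}^j\frac{k+j+i}{k+i}\le e^{j^2/k}.
\]
Hence the two markets can be coupled so that, except with probability $(e^{j^2/k}-1)^{1/2}$, the smaller one is the larger one with $j$ single women deleted. In that case, by (F1), every stable matching of the larger market is stable in the smaller one. Therefore
\begin{equation}\label{mono}
\ex W(n_1,n_1+k+j)\le \ex W(n_1,n_1+k)+n_1\bigl(e^{j^2/k}-1\bigr)^{1/2}.
\end{equation}
In Theorem \ref{main} we may assume $n_2>n_1$. Choose $J$ with $n^{\beta/(2+\beta)}\ll J\ll(n_2-n_1)^{1/2}$. By \eqref{mono}, $\ex W(n_1,n_2)\le\ex W(n_1,n_2-j)+o(n)$ uniformly for $0\le j<J$. Average over $j$, and apply Theorem \ref{window} with $n_2-J$ in place of $n$. \qed

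\section{Proof of Theorem \ref{window}}\label{sec3}

Until Subsection \ref{thin} the men's types stay fixed, and all bounds are uniform in them. We identify a market with its set $\om$ of women, and write $U_m(\om)$ for the utility of $m$ in $\M_1(\om)$.

\subsection{Three combinatorial lemmas}
The first lemma is a variant of the classical opposition of interests between the two sides. The second underlies the algorithm in \cite{KMP}. The proof of the third uses improvement cycles, as in Erdil and Ergin \cite{EE}.

\begin{Lemma}\label{opp}
Let $M,M'$ be stable in $\om,\om'$ respectively. There are at most $|\om'\setminus\om|$ pairs $mw\in M$ such that $m$ strictly prefers $M'$, and $w$ either strictly prefers $M'$ or is absent from $\om'$.
\end{Lemma}

\begin{proof}
Start from such a pair, and let $w_1=M'(m)$. If $w_1\in\om$, stability of $M$ shows that she has an $M$-husband $m_1$ whom she prefers to $m$. Stability of $M'$ then shows that $m_1$ has an $M'$-wife $w_2$ whom he prefers to $w_1$, and so on. Every $w_i\in\om$ on this path belongs to $\om'$ and prefers $M$. So the path contains no further pair of the kind being counted, and in particular it does not close up. It must end in $\om'\setminus\om$. Its end determines the initial pair.
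\end{proof}

\begin{Lemma}\label{suitor}
Call $m$ a \emph{suitor} of $z\notin\om$ if $U_{mz}>U_m(\om)$. Every stable husband of $z$ in $\om+z$ is a suitor. If she has suitors, then her favorite suitor is her husband in $\M_2(\om+z)$.
\end{Lemma}

\begin{proof}
For the first claim apply Lemma \ref{opp} to $\om+z$ and $\om$. Next let $m$ be her favorite suitor, and run the men's proposals with $z$ accepting only $m$. He does propose to her, since otherwise the outcome would be $\M_1(\om)$. By (F2), every man who prefers $z$ to his final partner is a suitor. So the outcome is stable in $\om+z$.
\end{proof}

Call a pair \emph{pivotal} if $\M_2$ changes when the pair is deleted, i.e.\ made unacceptable.

\begin{Lemma}\label{piv}
There are at most $2n_1$ pivotal pairs.
\end{Lemma}

\begin{proof}
Let $M=\M_2$. Let $r(m)$, if she exists, be $m$'s favorite among the women who strictly prefer him to their $M$-partners. We show that a pair $e$ which is neither in $M$ nor of the form $m\,r(m)$ is not pivotal.

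Let $M'$ be woman-optimal after $e$ is deleted. As $M$ remains stable, all women weakly prefer $M'$, and the same members are married in $M$ and $M'$. Suppose that the set $S$ of men with different wives in $M$ and $M'$ is nonempty. For $m\in S$, the woman $r(m)$ exists and is at least as good for $m$ as $M'(m)$. If $r(m)$ had the same status in $M$ and $M'$, she would block $M'$ together with $m$. So $m\mapsto M(r(m))$ maps $S$ into itself, and it has a cycle. Marry each man on the cycle to $r(m)$, and keep the rest of $M$. No woman is worse off and some are better off. By the definition of $r$, the new matching is stable in the original market. This contradicts the optimality of $M$.
\end{proof}

\subsection{The influence of one woman}
Let $z,z_1,z_2,\dots$ be i.i.d.\ women, and let $N$ be independent of them and uniform on $\{n,\dots,n+J-1\}$. Put $\om=\{z_1,\dots,z_N\}$. Let $\mu$ be the husband of $z$ in $\M_2(\om+z)$; any event involving $\mu$ includes the condition that he exists. Define
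\[
\cC_m=\{U_m(\om)<U_{mz}<U_m(\om+z)\}.
\]
By Lemma \ref{suitor}, $z$ has several stable husbands exactly when $\cC_\mu$ holds. So we have to prove that $\pr(\cC_\mu)\to0$. For $\Gamma\subset(0,1)^2$, of area $|\Gamma|$, set
\[
\Gamma_m=\{(X_{mz},Y_{mz})\in\Gamma\},\qquad p(\Gamma)=\pr(\cC_\mu\cap\Gamma_\mu).
\]

Let $T$ be an integer with $J\le T\le n/2$. Let $\F_T$ be generated by $z_1,\dots,z_{n-T}$, and $\G_T$ by $\F_T$ and $z$. The other women of $\om$ are called \emph{late}; their number is between $T$ and $2T$. Let $\om'$ be obtained from $\om$ by drawing $N$ and the late women afresh. The $n-T+1$ women common to $\om+z$ and $\om'+z$ are exchangeable. So, by Lemma \ref{opp}, for $i=1,2$,
\begin{equation}\label{dom}
\pr\bigl(\text{both $z$ and $\mu$ strictly prefer $\M_i(\om'+z)$ to each other}\bigr)\le 4T/n.
\end{equation}

Consider a bounded function $f(z,t)\ge0$, determined by $\F_T$, which is nonincreasing and right-continuous in $t$, with limit $0$ at $+\infty$. Write $f(z)=f(z,-\infty)$ for its limit at $-\infty$. Let $\Delta f(t)$ be $\ex[f(z,t)\mid\F_T]$ minus the average of $f(\cdot,t)$ over $z$ and the late women.

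\begin{Lemma}\label{emp}
Conditionally on $\F_T$,
\[
\ex\sup_t|\Delta f(t)|\le C\bigl(\ex f(z)^2/T\bigr)^{1/2}.
\]
If $f\le\delta$, then also $\bigl\|\sup_t|\Delta f(t)|\bigr\|_4\le C\bigl((\delta\,\ex f(z)/T)^{1/2}+\delta/T\bigr)$.
\end{Lemma}

\begin{proof}
Condition on the number $T'\ge T$ of women in the average, and denote them by $z_i'$. Attach to each a random $t_i$ with $f(z'_i)\pr(t_i>t\mid z_i')=f(z_i',t)$. By symmetrization and Jensen's inequality, the $L^q$ norm of the supremum is at most $2/T'$ times that of
\[
\sup_t\Bigl|\sum_i\epsilon_if(z_i')1_{\{t_i>t\}}\Bigr|,
\]
where the $\epsilon_i$ are independent random signs. Given all $(z_i',t_i)$, this is a maximum of partial sums. By the inequalities of Doob and Khintchine, its norm is at most $C\|(\sum_if(z_i')^2)^{1/2}\|_q$ for $q=2,4$. For $q=4$ use $\ex(\sum_if(z_i')^2)^2\le(T'\delta\,\ex f+\delta^2)^2$.
\end{proof}

A \emph{pool} for $(\Gamma,T)$ is a family of $\G_T$-measurable variables $h_m\in[0,1]$, with $h_m=0$ outside $\Gamma_m$. Its \emph{size} is $H=\sum_m\ex h_m$. Let $\ex_m$ denote integration over $(X_{mz},Y_{mz})$ alone, and put
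\begin{gather*}
F_m(z,t)=\ex_m\bigl[h_m1_{\{U_{mz}>t\}}\bigr]\le|\Gamma|,\\
D=\sum_m\bigl[F_m(z,U_m(\om))-F_m(z,U_m(\om+z))\bigr].
\end{gather*}

\begin{Lemma}\label{pool}
We have $\sum_m\ex_m[h_m1_{\cC_m}]\le D$. For every $\G_T$-measurable $\chi=\chi(z)\in\{0,1\}$,
\begin{equation}\label{chiD}
\ex[\chi D]\le \frac HJ+\sum_m\ex\bigl[\Delta(\chi F_m)(U_m(\om+z))\bigr].
\end{equation}
Consequently
\begin{equation}\label{poolb}
\sum_m\ex[h_m1_{\cC_m}]\le \frac HJ+C\Bigl(\frac{|\Gamma|Hn}{T}\Bigr)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $U_m^-$ be the man-optimal utility of $m$ in $\om+z$ after he strikes $z$ from his list. It does not depend on $(X_{mz},Y_{mz})$. By (F2) and (F3), $U_m(\om)\le U_m^-\le U_m(\om+z)$. On $\cC_m$ he never proposes to $z$, so that $U_m^-=U_m(\om+z)$. Hence
\begin{align*}
\ex_m[h_m1_{\cC_m}]&\le F_m(z,U_m(\om))-F_m(z,U_m^-)\\
&\le F_m(z,U_m(\om))-F_m(z,U_m(\om+z)).
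\end{align*}

Let $\bar F_m(t)=\ex[\chi F_m(z,t)\mid\F_T]$. As $z$ is independent of $\om$, the mean of $\chi F_m(z,U_m(\om))$ is $\ex\bar F_m(U_m(\om))$. As $z$ is exchangeable with the late women, the mean of $\chi F_m(z,U_m(\om+z))$ is
\[
\ex\bar F_m(U_m(\om+z))-\ex\Delta(\chi F_m)(U_m(\om+z)).
\]
The difference $\ex\bar F_m(U_m(\om))-\ex\bar F_m(U_m(\om+z))$ telescopes over the $J$ values of $N$, so it is at most $\ex h_m/J$. This proves \eqref{chiD}. For \eqref{poolb} take $\chi=1$, and use Lemma \ref{emp}, the bound $F_m^2\le|\Gamma|F_m$, and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Small pools}
Fix $s\in(0,1)$. By \eqref{reg}, there is a grid of at most $Cs^{-\beta}$ real numbers that meets every interval $[v(a,b,s),v(a,b,s/2)]$. Its \emph{cells} are the intervals $(t',t]$, where $t$ is a grid point and $t'$ is the preceding grid point or $-\infty$. If $Y_{mz}>s$, then $V_{mz}$ lies in a cell, and the right end of that cell is at most $v(a_m,b,s/2)$.

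\begin{Lemma}\label{sparse}
Let $0<s<y\le1$, $\eta>0$ and $\Gamma\subset\{s<Y\le y\}$. There is a $\{0,1\}$-valued pool for $(\Gamma,T)$, of size at most $Cy/(s\eta)$, such that for every $\G_T$-measurable union $\mathcal I$ of at most $K'$ cells,
\[
\pr(\Gamma_\mu,\ V_{\mu z}\in\mathcal I,\ h_\mu=0)\le 2K'\eta+\frac{4T}{n\eta}.
\]
If instead $\Gamma\subset\{s<X\le y\}$, there is a pool of this kind and size with $\pr(\Gamma_\mu,\,h_\mu=0)\le Cs^{-\beta}\eta+4T/(n\eta)$.
\end{Lemma}

\begin{proof}
Write $S_i$ for the utility of a member $i$ in $\M_2(\om+z)$. Call a pair $e=mw$ \emph{close} in $\om+z$ if
\[
s<Y_e\le y,\qquad S_m\le U_e,\qquad S_w\le v(a_m,b_w,s/2).
\]
Let $S^e_m,S^e_w$ be the woman-optimal utilities after $e$ is deleted. They do not depend on $(X_e,Y_e)$, and they equal $S_m,S_w$ unless $e$ is pivotal. If $S^e_m<U_e$, $S^e_w\le v(a_m,b_w,s/2)$ and $Y_e<s/2$, then $e$ blocks the woman-optimal matching of the reduced market, so $e$ is pivotal. Integrating over $Y_e$, we get
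\[
\pr(e\text{ is close})\le(1+2y/s)\,\pr(e\text{ is pivotal}).
\]
Let $g_m=\pr(mz\text{ is close}\mid\G_T)$. By Lemma \ref{piv} and exchangeability of the women, $\sum_m\ex g_m\le Cy/s$. So $h_m=1_{\Gamma_m}1_{\{g_m\ge\eta\}}$ has the stated size.

Write $S_i'$ for the utilities in $\M_2(\om'+z)$, and $\pr'$ for probability over the redrawn part of $\om'$ alone. Suppose that $\Gamma_\mu$ holds, and let $t$ be the right end of the cell containing $S_z=V_{\mu z}$. If $S_z\le S_z'\le t$, then either $\mu z$ is close in $\om'+z$, or both $\mu$ and $z$ strictly prefer $\M_2(\om'+z)$. Thus $h_\mu=0$ implies that
\begin{equation}\label{alt}
\pr'(S_z\le S'_z\le t)<2\eta\quad\text{or}\quad\pr'\bigl(\text{both prefer }\M_2(\om'+z)\bigr)>\eta.
\end{equation}
By \eqref{dom}, the second alternative has probability at most $4T/(n\eta)$. Given $\G_T$, the variables $S_z,S_z'$ are i.i.d., with law $\pi$ say. For a fixed $t$, the set $\{x\le t:\pi[x,t]<2\eta\}$ has $\pi$-measure at most $2\eta$. Summing over the cells of $\mathcal I$ proves the first claim.

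For the second claim, exchange the roles of the two members of a pair in the definitions of the grid and of closeness, still using $\M_2$. The first alternative in \eqref{alt} now concerns $S_\mu$. The expected number of men for whom it holds at some grid point above their utility is at most $Cs^{-\beta}\eta n_1$. Each man has at most one wife, and the $n-T+1$ common women are exchangeable. So $z$ is married to such a man with probability at most $Cs^{-\beta}\eta$.
\end{proof}

Take all the cells, $\eta=\theta s^\beta$ and $T=\lfloor\theta^2s^\beta n\rfloor$. Together with \eqref{poolb}, this gives

\begin{Corollary}\label{one}
Let $\Gamma\subset\{s<Y\le y\}$ or $\Gamma\subset\{s<X\le y\}$. If $0<\theta\le1/2$ and $J\le\theta^2s^\beta n$, then
\[
p(\Gamma)\le C\Bigl[\theta+\frac{y}{s}\cdot\frac{s^{-\beta}}{\theta J}+s^{-\beta}\Bigl(\frac{y\,|\Gamma|}{s\,\theta^3}\Bigr)^{1/2}\Bigr].
\]
\end{Corollary}

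\subsection{Shocks of comparable size}
When $\beta=1$ and both shocks are of order $y$, the last term in Corollary \ref{one} is not small. To improve it we will use two values of $T$ at once.

A \emph{cut} is a pair $(m,t)$, $t\in\mathbb R$; we associate with it the event $\cA(m,t)=\{U_m(\om)<t\}$. Let $\psi$ be the utility of $z$ in $\M_1(\om+z)$, and put
\[
Z_m=\cA(m,U_{mz})\,\triangle\,\{\psi\ge V_{mz}\},\qquad x_m^T=\pr(\mu=m,\,\Gamma_m\mid\G_T).
\]
The next lemma says that, for a likely husband $m$, the two events forming $Z_m$ nearly coincide.

\begin{Lemma}\label{agree}
$\sum_m\ex[x_m^T1_{Z_m}]\le C\bigl(T/n+1/J+(|\Gamma|n/T)^{1/2}\bigr)$.
\end{Lemma}

\begin{proof}
Suppose that $\psi\ge V_{mz}$ and $m$ is not a suitor. By Lemma \ref{suitor} and (F2), both $m$ and $z$ strictly prefer $\M_1(\om+z)$ to each other. By \eqref{dom}, with $\om$ and $\om'$ exchanged, this case contributes at most $4T/n$. If $\psi<V_{mz}$ and $m$ is a suitor, then stability of $\M_1(\om+z)$ gives $\cC_m$. Apply \eqref{poolb} to the pool $(x^T_m)$, whose size is at most $1$.
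\end{proof}

\begin{Proposition}\label{two}
Let $0<y<1$, $K=y^{-\beta}$ and $\la\ge2$. Suppose that $\la^{100}\le K$ and $\la^3K\le n^{1/3}$. Then, for $\Gamma=(0,y]\times(y/\la,y]$,
\begin{equation}\label{twob}
p(\Gamma)\le C\bigl(\la^{-1}+\la^{100}K/J\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $J\ge\la^{100}K$. Call a quantity, or an event, \emph{negligible} if it, or its probability, obeys the bound \eqref{twob}. Set
\[
T=\Bigl\lfloor\frac n{\la^3K}\Bigr\rfloor,\quad T_0=\Bigl\lfloor\frac n{\la^{42}}\Bigr\rfloor,\quad\gamma=\la^{-16},\quad Q=\la^{16}K^3,\quad\delta=y^2.
\]
Then $J\le T\le T_0\le n/2$ and $|\Gamma|\le\delta\le K^{-2}$. We use the grid for $s=y/\la$, which has at most $C\la K$ cells.

Define the distance between two cuts as $\pr(\cA(m,t)\triangle\cA(m',t')\mid\F_T)$. Call a cut \emph{popular} if at least $Q$ men have a cut within distance $\gamma$ of it. Call $\mu$ \emph{crowded} if at least $\la^{17}K$ other men $m$ satisfy $\Gamma_m$ and have $(m,U_{mz})$ within distance $\gamma$ of $(\mu,U_{\mu z})$. We split the event $\cC_\mu\cap\Gamma_\mu$ into three cases.

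\smallskip
{\bf (a)} \emph{The cut $(\mu,U_{\mu z})$ is popular.} We will transfer the sum in \eqref{chiD} to a small sample of men.

For each $m$, partition $\mathbb R$ into at most $1+1/\gamma$ intervals, called \emph{bands}, on each of which $\pr(\cA(m,t)\mid\F_T)$ varies by at most $\gamma$. In each band containing a popular cut, fix one such cut. Form a set $\mathcal S$ by including each man independently with probability $\la/Q$. If some cut $(m',t')$ with $m'\in\mathcal S$ is within distance $\gamma$ of the fixed cut, choose one as the \emph{representative} of the band. This fails with probability at most $e^{-\la}$. In this case we adjoin the independent set $\mathcal S$ to $\F_T$ and $\G_T$.

Take the pool of Lemma \ref{sparse} with $\eta=1/(\la^2K)$. Reset $h_m$ to $0$ unless $U_{mz}$ lies in a represented band of $m$. The size is $H\le C\la^3K$, and the probability of case (a) is at most $C/\la+\pr(\cC_\mu,\,h_\mu=1)$.

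Let $\chi$ be the indicator of $\sum_mF_m(z)\le\la^5K$. Then $\pr(\chi=0)\le C\la^{-2}$. Let $\Lambda=\sum_m\ex_m1_{\{\mu=m\}}$. By Lemma \ref{pool},
\begin{equation}\label{minLD}
\pr(\cC_\mu,\,h_\mu=1)\le\ex\min(\Lambda,D)\le\ex[\chi D]+C\la^{-1}(\ex\Lambda^2)^{1/2}.
\end{equation}
Here $\ex\Lambda^2\le C$. Indeed, condition on $\om$ and the type of $z$. Let $\phi_m=V_{mz}$ if $m$ is a suitor, and $\phi_m=-\infty$ otherwise. These variables are independent, and $\mu$ is the index of the largest. Let $(\phi_m')$ be an independent copy, and let $\Xi$ count the $m$ with $\phi'_m>\max_i\phi_i$. Then $\Lambda\le1+\ex[\Xi\mid\phi]$. If $\Xi\ge j$, then the $j$ largest of all $2n_1$ values are finite and primed. By the symmetry between $\phi_m$ and $\phi_m'$, this has probability at most $2^{-j}$. The bound on $\ex\Lambda^2$ follows.

It remains to estimate the sum in \eqref{chiD}. For a band $I$ of $m$, with representative $(m',t')$, put
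\[
F_{m,I}(z,t)=\chi\,\ex_m\bigl[h_m1_{\{U_{mz}\in I,\ U_{mz}>t\}}\bigr],\qquad G_{m,I}(z,t)=F_{m,I}(z)1_{\{t'>t\}}.
\]
Thus $\chi F_m=\sum_IF_{m,I}$. Given $\F_T$, the laws of $\om$ and $\om+z$ differ by $1/J\le\gamma$ in total variation. So, outside an event of conditional probability at most $3\gamma$, the events $\{U_m(\om+z)<t\}$, $t\in I$, and $\{U_{m'}(\om+z)<t'\}$ all hold or all fail. When that happens,
\begin{equation}\label{swap}
\Delta F_{m,I}(U_m(\om+z))=\Delta G_{m,I}(U_{m'}(\om+z)).
\end{equation}
Both sides are always bounded in absolute value by $\sup_t|\Delta F_{m,I}(t)|$. There are at most $Cn/\gamma$ bands in all. Apply H\"older's inequality, the second part of Lemma \ref{emp}, and Cauchy--Schwarz. They show that replacing the left side of \eqref{swap} by the right side, for all bands, changes the expected sum by at most
\[
C\gamma^{3/4}\Bigl[\Bigl(\frac{\delta Hn}{\gamma T}\Bigr)^{1/2}+\frac{\delta n}{\gamma T}\Bigr]\le C\Bigl(\gamma^{1/4}\la^3+\frac{\la^3}{\gamma^{1/4}K}\Bigr)\le\frac C\la.
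\]
For $m'\in\mathcal S$, let $G_{m'}$ be the sum of the $G_{m,I}$ over the bands represented by a cut of $m'$. Because of the factor $\chi$, we have $\sum_{m'}G_{m'}(z)\le\la^5K$. By Lemma \ref{emp} and Cauchy--Schwarz,
\[
\ex\sum_{m'\in\mathcal S}\sup_t|\Delta G_{m'}(t)|\le C\la^5K\Bigl(\frac{\ex|\mathcal S|}{T}\Bigr)^{1/2}\le C\la^5K\Bigl(\frac{\la^4K}{Q}\Bigr)^{1/2}=\frac C\la.
\]
By \eqref{chiD} and \eqref{minLD}, case (a) is negligible.

\smallskip
{\bf (b)} \emph{The cut $(\mu,U_{\mu z})$ is not popular, and $\mu$ is crowded.} Condition on $\om$, the type of $z$, the man $\mu$, and $(X_{\mu z},Y_{\mu z})$. By Lemma \ref{suitor}, each other $(X_{mz},Y_{mz})$ is uniform on the complement of a rectangle with a corner at the origin. If this rectangle has sides $s_1,s_2$, the point falls in $(0,y]^2$ with probability
\[
\frac{y^2-\min(y,s_1)\min(y,s_2)}{1-s_1s_2}\le y^2.
\]
Fewer than $Q$ men have any cut within distance $\gamma$ of $(\mu,U_{\mu z})$. By Markov's inequality, case (b) has probability at most $Qy^2/(\la^{17}K)\le1/\la$.

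\smallskip
{\bf (c)} \emph{$\mu$ is not crowded.} Group consecutive cells into at most $2\la^{24}$ \emph{blocks}, each of at most $CK\la^{-23}$ cells. Let $I_\mu$ be the block containing $V_{\mu z}$. We discard four negligible parts of $\cC_\mu\cap\Gamma_\mu$.

First, call a block $I$ \emph{steep} if $\pr(\psi\in I\mid\G_T)>\gamma/2$. The steep blocks contain at most $CK\la^{-7}$ cells. Apply Lemma \ref{sparse} to their union, with $\eta=\la^6/K$. Its error is at most $C/\la$, and the pool has size $H'\le CK\la^{-5}$. Since $(\delta H'n/T)^{1/2}\le C/\la$, by \eqref{poolb} we may discard the event that $I_\mu$ is steep.

Second, write $x_m=x_m^{T_0}$ and $H_0=8\la^{42}K$. Call $m$ \emph{light} if $0<x_m<1/H_0$. The indicators of $x_m\ge1/H_0$ form a pool for $(\Gamma,T_0)$ of size at most $H_0$. Since $(\delta H_0n/T_0)^{1/2}\le C\la^{42}K^{-1/2}\le C/\la$, we may discard the event that $\mu$ is not light.

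Third, let $x(I)$ be the sum of $x_m$ over the light men with $V_{mz}\in I$. By the definition of $x_m$, the event that $\mu$ is light and $x(I_\mu)<\la^{-25}$ has probability at most $2/\la$. We discard it.

Fourth, call $m$ \emph{consistent} if $\pr(Z_m\mid\G_T)\le\gamma/4$. Markov's inequality and Lemma \ref{agree} give
\[
\pr(\Gamma_\mu,\ \mu\text{ is inconsistent})\le C\la^{16}\Bigl(\frac1{\la^3K}+\frac1J+\Bigl(\frac{\la^3}K\Bigr)^{1/2}\Bigr)\le\frac C\la.
\]
Since $\G_{T_0}\subset\G_T$, the same lemma, applied with $T_0$, gives
\[
\pr\Bigl(\sum_{m\text{ inconsistent}}x_m>\frac{\la^{-25}}2\Bigr)\le C\la^{41}\Bigl(\la^{-42}+\frac1J+\frac{\la^{21}}K\Bigr)\le\frac C\la.
\]
We discard both events.

On what remains, there are at least $H_0\la^{-25}/2=4\la^{17}K$ light, consistent men $m$ with $V_{mz}\in I_\mu$. All of them satisfy $\Gamma_m$. As $\mu$ is consistent and $I_\mu$ is not steep, each of their cuts $(m,U_{mz})$ is within distance $\gamma/4+\gamma/2+\gamma/4$ of $(\mu,U_{\mu z})$. So $\mu$ is crowded. Thus case (c) is contained in the discarded events.
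\end{proof}

\subsection{Pairs with two large shocks}\label{thin}
The men's types are now random again. Married pairs may be very untypical pairs of types. To handle $u,v$ that are only measurable, we use a compactness argument in the spirit of the graph removal lemma.

\begin{Lemma}\label{large}
Fix $\kappa\in(0,1)$, and let $n_1\le2n$, $n\le n_2\le2n$. The expected number of pairs in $\M_2$ with both shocks above $\kappa$ is $o(n)$.
\end{Lemma}

\begin{proof}
Fix $\eps>0$; we may assume $n_1\ge\eps n$. Cover the range of $(u(a,b,\kappa),v(a,b,\kappa))$ by finitely many squares of side $\sigma\kappa^\beta$. Let $E$ be the set of $(a,b)$ corresponding to one square, and call a pair with types in $E$ an $E$-pair. Let $S,S'$ be the men and the women of the $E$-pairs in $\M_2$ with both shocks above $\kappa$. It suffices to show that $|S|\le3\eps n$ w.h.p.

By \eqref{reg}, an $E$-pair in $S\times S'$ with both shocks below $\kappa/2$ would block $\M_2$. There are at most $2^{4n}$ choices of $(S,S')$. By the union bound, w.h.p.\ $S\times S'$ contains at most $n^{3/2}$ $E$-pairs.

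Consider pairs $(f,g)$ of $[0,1]$-valued functions on the two type spaces. They form a compact set in the weak $L^2$ topology. The function $\Phi(f,g)=\int_Ef(a)g(b)$ is continuous on this set, because $E$ can be approximated in measure by finite unions of rectangles. Call a rectangle $A\times B$ \emph{free} if it meets $E$ in a null set. The open sets
\[
O_{A,B}=\Bigl\{(f,g):\int_{A^c}f+\int_{B^c}g<\eps\Bigr\},\qquad A\times B\text{ free},
\]
cover the zero set of $\Phi$: take $A=\{f>0\}$, $B=\{g>0\}$. So there are finitely many free rectangles $A_i\times B_i$, and $\eps'>0$, such that the sets $O_{A_i,B_i}$ cover $\{\Phi<3\eps'\}$.

Choose finite partitions of the type spaces, refining all $A_i$ and $B_i$, such that $E$ is within measure $\eps'$ of a union of products of parts. On each part, let $f$ be the fraction of its men who belong to $S$. Define $g$ likewise from $S'$. By the laws of large numbers for members and for pairs, w.h.p.
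\[
\Phi(f,g)\le \frac{n^{3/2}}{n_1n_2}+2\eps'+o(1)<3\eps'.
\]
Hence, for some $i$, at most $3\eps n$ members of $S\cup S'$ have types outside $A_i$ or $B_i$, respectively. Almost surely no $E$-pair has its types in $A_i\times B_i$. So each of the $|S|$ disjoint married pairs contains one of these members.
\end{proof}

\subsection{Collecting the bounds}
Let $r=n^{-1/(2+\beta)}$ and $K_*=r^{-\beta}=nr^2$. Then $K_*\le n^{1/3}$ and $K_*\ll J$. Fix a large power of two $A$.

For $\Gamma=(0,Ar]^2$, use \eqref{poolb} with $h_m=1_{\Gamma_m}$ and $T=\lfloor n/2\rfloor$. This gives
\[
p(\Gamma)\le CA^2\bigl(K_*/J+rK_*^{1/2}\bigr)\to0.
\]

Next let $y\in[Ar,1/A]$ be a power of $1/2$. Put $K=y^{-\beta}$ and
\[
\la=\min(K,K_*/K)^{1/200}\ge A^{\beta/200}.
\]
The region $y/2<\max(X,Y)\le y$ is covered by $(0,y]\times(y/\la,y]$ and $(y/2,y]\times(0,y/\la]$. Apply Proposition \ref{two} to the first rectangle. Apply Corollary \ref{one}, with $s=y/2$ and $\theta=\la^{-1/5}$, to the second. Together they contribute at most
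\[
C\bigl(\la^{-1/5}+(KK_*)^{1/2}/J\bigr).
\]
The sums over $y$ are geometric, and the total is at most $C(A^{-\beta/1000}+K_*/J)$.

The region $\max(X,Y)>1/A$, $\min(X,Y)\le\kappa$ is covered by two rectangles of area at most $\kappa$. Apply Corollary \ref{one} with $s=\theta=1/A$ and $y=1$. For $\kappa=A^{-8}$ they contribute at most $C/A+o(1)$. Finally, the region $\min(X,Y)>\kappa$ contributes $o(1)$, by Lemma \ref{large} and exchangeability.

So $\limsup\pr(\cC_\mu)\le CA^{-\beta/1000}$ for every large $A$. This proves the first assertion of Theorem \ref{window}, uniformly in $n_1\le2n$.

In the Poisson case, with probability $1-O(A^{-2})-o(1)$ we have $n_1\le1.5\nu_2$ and $|n_2-\nu_2|\le A\nu_2^{1/2}$. Each value of $n_2$ has probability $O(\nu_2^{-1/2})$. Cover this range by $O(A)$ windows of length $\lfloor\nu_2^{1/2}/2\rfloor$, apply the first assertion to each, and let $A\to\infty$. \qed

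\section{Proof of Theorem \ref{sharp}}

Our example is a noisy version of the classical cyclic instance, in which each stable matching is a rotation of a circle. The shocks blur the angle of rotation by about $n^{-1/3}$. The $k$ single women will restrict it to an interval of length somewhat below $k^{-1/2}$. For $k\ll n^{2/3}$ this interval is much longer than the blur.

\subsection{A market for a given $n$}
Let
\[
k=k(n),\qquad r=n^{-1/3},\qquad L=k^{1/4}n^{1/6}.
\]
Then $k^{1/2}\ll L\ll1/r$ and $k+L\ll nr$. Fix $0<\alpha<\alpha'<\alpha''<1/2$; constants may now depend on these numbers.

The $n$ men and $n+k$ women have independent uniform positions $a_m,b_w\in\mathbb R/\mathbb Z$. Each pair has a threshold $c_{mw}$. Its \emph{shift} $t_{mw}$ is the number in $[c_{mw},c_{mw}+1)$ congruent to $b_w-a_m$. The utilities are
\begin{equation}\label{circle}
U_{mw}=-t_{mw}-X_{mw},\qquad V_{mw}=t_{mw}-Y_{mw},
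\end{equation}
and we call $-U_{mw}$ the man's \emph{cost}. Independently, each woman is of one of three kinds.
\begin{itemize}
\item With probability $(k-L)_+/(n+k)$ she is \emph{remote}: all $c_{mw}=\alpha''$.
\item With probability $2L/(n+k)$ she is \emph{marginal}. She then has a parameter $c_w$, uniform on $[\alpha,\alpha']$, and she is \emph{visible} to each man independently with probability $r$. We set $c_{mw}=c_w$ if she is visible to $m$, and $c_{mw}=\alpha''$ otherwise.
\item Otherwise she is \emph{ordinary}: all $c_{mw}=0$.
\end{itemize}

\begin{Proposition}\label{ideal}
For every $\eps>0$, w.h.p.\ this market has two stable matchings that share at most $\eps n$ pairs, and in which all shifts exceed $\alpha-\eps$ and all costs are below $1$.
\end{Proposition}

The following properties hold w.h.p., and we assume them. There are fewer than $k$ remote women. There are fewer than $n$ ordinary women, and $o(nr)$ other women. Uniformly over arcs, an arc of length $x$ contains $nx+o(nr)$ men and $nx+o(nr)$ ordinary women.

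Call a matching $M$ \emph{admissible} if all men are married and no blocking pair contains an ordinary woman. Call a couple ordinary if the wife is. All but $o(nr)$ men and ordinary women are in ordinary couples. Lift these couples periodically to points $(a_j,b_j)\in\mathbb R^2$, with $b_j-a_j=t_j$ the shift. Define
\[
\tau=\tau(M)=n^{-1}\#\{j:a_j\le0<b_j\}\in[0,1].
\]
Let $p_m$ be the minimum of $1$ and the cost of $m$. For an ordinary woman $w$, let $s_w$ be the maximum of $0$ and her utility. For an ordinary couple,
\begin{equation}\label{sand}
s_w\le t_{mw}\le p_m.
\end{equation}

\begin{Lemma}\label{rigid}
There are constants $C,A_0$ such that, for every $\eps>0$, w.h.p.\ all admissible $M,M'$ have the following properties.
\begin{itemize}
\item[(i)] $Z:=\sum_m(p_m-\tau)_+^3+\sum_w(\tau-s_w)_+^3\le C$. Hence, for each $D>0$, at most $CD^{-3}$ ordinary couples have $p_m$, $t_{mw}$ or $s_w$ at distance $D$ or more from $\tau$.
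\item[(ii)] All $p_m\le\tau+\eps$, and all $s_w\ge\tau-\eps$.
\item[(iii)] If $\tau(M')\ge\tau(M)+A_0r$, then some man $m$ ranks some ordinary woman $w$ below $M(m)$ and above $M'(m)$, and $w$ prefers $m$ to $M(w)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let
\[
F(x,y)=\#\{j:a_j>x,\ b_j\le y\}-\#\{j:a_j\le x,\ b_j>y\}.
\]
This function rises by $1$ when $y$ passes some $b_j$, and falls by $1$ when $x$ passes some $a_j$. Also $F(0,0)=-n\tau$. So $F(x,y)=n(y-x-\tau)+o(nr)$ for bounded $x,y$.

Let $D=p_m-\tau\ge8r$. Evaluating $F$ shows that at least $nD/4$ couples have $a_j>a_m+D/4$ and $b_j\le a_m+p_m-D/4$. For the wife $w$ of such a couple, $b_j-a_m\in(0,1)$ is the shift of $mw$, and
\begin{equation}\label{slack}
s_w+D/4\le t_{mw}\le p_m-D/4.
\end{equation}
Similarly, let $D=\tau-s_w\ge8r$. At least $nD/4$ couples have $a_j\le b_w-s_w-D/4$ and $b_j>b_w+D/4$. Their husbands $m$ satisfy \eqref{slack}.

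Round $p_m$ down to $\tilde p_m$, and $s_w$ up to $\tilde s_w$, in $\tau+r\mathbb Z$. Suppose that $A\le Z<2A$, with $A\ge1$. By \eqref{sand} and H\"older's inequality,
\[
r^{-1}\Bigl(\sum_m|\tilde p_m-\tau|+\sum_w|\tilde s_w-\tau|\Bigr)\le CA^{1/3}n;
\]
the members outside ordinary couples contribute $o(n)$ here. So there are at most $(n+1)\exp(CA^{1/3}n)$ possibilities for $(\tau,\tilde p,\tilde s)$.

By admissibility, no pair with $w$ ordinary has both $t_{mw}+X_{mw}<\tilde p_m$ and $t_{mw}-Y_{mw}>\tilde s_w$. For fixed positions, kinds and $(\tau,\tilde p,\tilde s)$, these events are independent. By \eqref{slack}, the sum of their probabilities is at least
\[
\frac12\sum_{D\ge8r}\frac{nD}4\Bigl(\frac D8\Bigr)^2\ge cn(A-C),
\]
where $D$ runs over all the numbers $p_m-\tau$ and $\tau-s_w$. So none of them occurs with probability at most $e^{-cn(A-C)}$. A union bound over $(\tau,\tilde p,\tilde s)$, and over all large powers of two $A$, gives $Z\le C$. The rest of (i) follows from \eqref{sand}.

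(ii) By Chernoff's bound, w.h.p.\ the following holds for every interval in $[0,1]$ of length $\eps/3$. Every man, and every ordinary woman, is in at least $c_\eps n$ pairs that have an ordinary woman, a shift in this interval, and both shocks below $\eps/6$. If $p_m>\tau+\eps$, use the interval $(\tau+\eps/3,\tau+2\eps/3)$. By (i), all but $o(n)$ ordinary women have $s_w\le\tau+\eps/6$, so one of these pairs blocks. If $s_w<\tau-\eps$, use $(\tau-2\eps/3,\tau-\eps/3)$ in the same way.

(iii) Put $d=A_0r$. By (i), for large $A_0$, all but $n/10$ men have $p_m\le\tau+d/6$ in $M$ and $p_m\ge\tau+5d/6$ in $M'$. All but $n/10$ ordinary women have $s_w\le\tau+d/6$ in $M$. Any two sets this large span at least $n^2d/4$ pairs with shift in $(\tau+d/3,\tau+2d/3)$. The probability that none of these pairs has both shocks below $d/6$ is at most $\exp(-A_0^3n/144)$. There are at most $(n+1)4^n$ choices of $\tau$ and the two sets. So for large $A_0$ such a pair always exists, and it has the required property.
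\end{proof}

\begin{proof}[Proof of Proposition \ref{ideal}]
We first locate $\tau_1=\tau(\M_1)$. Some wife is not ordinary, so some cost is at least $\alpha$. By (ii), $\tau_1\ge\alpha-o(1)$. By (ii) again, all $s_w$ are positive, so all ordinary women are married. As fewer than $k$ women are remote, some marginal woman is single.

For fixed $\eps'>0$, w.h.p.\ each marginal woman costs less than $\alpha'+\eps'$ to at least $c_{\eps'}nr$ men. If $\tau_1\ge\alpha'+2\eps'$, then by (i) all but $o(nr)$ men have costs above $\alpha'+\eps'$, and the single marginal woman would be in a blocking pair. Therefore
\[
\alpha-o(1)\le\tau_1\le\alpha'+o(1).
\]

Now consider the balanced submarket formed by the men and their $\M_1$-wives $\mathbf w$. It contains all ordinary women, so its stable matchings are admissible. Its man-optimal matching is $\M_1$.

Its woman-optimal matching has $\tau\ge3/4$. Indeed, otherwise all but $o(n)$ ordinary women have utility below $4/5$ there. W.h.p.\ each man gives utility above $4/5$ to at least $cn$ ordinary women, so each man receives many proposals when women propose. But in a balanced market, proposals made one at a time stop as soon as the last man receives his first one.

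Choose $\ell\to\infty$ with $\ell rL\to0$. By (iii), each step of the sequence (F4) increases $\tau$ by less than $A_0r$. So the submarket has a stable matching $M^*$ whose $\tau^*=\tau(M^*)$ satisfies
\[
\ell r\le\tau^*-\tau_1\le(\ell+A_0)r.
\]
By (i), $M^*$ and $\M_1$ share $O(n/\ell^3)+o(n)$ pairs. By (ii), all their shifts exceed $\alpha-\eps$, and all their costs are below $\alpha''$. These properties, (i) included, concern only the men and $\mathbf w$. So we may choose $M^*$ as a function of these data.

It remains to show that w.h.p.\ no single woman is wanted under $M^*$, for then $M^*$ is stable in the whole market. Condition on the men and on $\mathbf w$ as above. Let $\pi$ be the probability that an independent woman is wanted under $M^*$ but not under $\M_1$. A remote woman is never wanted under $M^*$. An ordinary woman is wanted under $\M_1$ except with probability $e^{-cn}$. For a marginal woman with parameter $x$ there are three ranges.

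If $x\ge\tau^*$, she is wanted under $M^*$ with probability at most $r\sum_m(p_m^*-x)_+^2$. By (i), the integral of this over $x\ge\tau^*$ is $O(r)$.

Let $x=\tau_1-D$ with $D\ge r$. Whatever her position $b$, at least $nD/3$ men have $b-a_m\in[x,x+D/2]$ modulo $1$. Only $o(nr)$ of them are outside ordinary couples of $\M_1$. Among the others, the number with cost below $\tau_1-D/4$ has mean at most $CD^{-2}$ over $b$, by (i). So, except with probability $C/(nD^3)=C(r/D)^3$, at least $nD/8$ of these men have cost at least $\tau_1-D/4$. Each of them wants her with probability at least $rD/4$, independently. Thus she is not wanted under $\M_1$ with probability at most
\[
C(r/D)^3+\exp\bigl(-(D/r)^2/32\bigr).
\]
The integral of this over $D\ge r$ is also $O(r)$.

The remaining range of $x$ has length $O(\ell r)$. Altogether
\[
\pi\le e^{-cn}+CL\ell r/n=o(1/n).
\]
By Lemma \ref{tilt}, some single woman is wanted under $M^*$ with conditional probability at most $k\pi/\rho$, and $\ex[k/\rho]\le n+k$. So the unconditional probability is $o(1)$.
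\end{proof}

\subsection{One model for infinitely many $n$}
Choose
\[
0=\alpha_0''<\alpha_1<\alpha_1'<\alpha_1''<\alpha_2<\alpha_2'<\alpha_2''<\dots<1/2,
\]
and integers $N_1<N_2<\cdots$. We use the utilities \eqref{circle}. A woman is remote, or marginal, \emph{of generation $i$} with the probabilities and thresholds defined above for $n=N_i$ and $(\alpha_i,\alpha'_i,\alpha_i'')$. With the remaining probability she is ordinary.

To make visibility a function of the types, give each marginal woman of generation $i$ a uniform label in $\{1,\dots,N_i^3\}$. Include in a man's type an independent Bernoulli$(N_i^{-1/3})$ variable for each $i$ and each label; it tells whether women with that label are visible to him. This is a single model of the form \eqref{add}, with $|u_0|,|v_0|\le3/2$.

The probability $q_i$ of generation $i$ is $O(N_i^{-1/3})$. Let $N_i$ grow so fast that $\sum_iq_i<1$, that $N_i\sum_{j>i}q_j\to0$, and that Proposition \ref{ideal} holds for $n=N_i$ with probability at least $1-1/i$ and
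\[
\eps=\min(1/i,\ \alpha_i-\alpha_{i-1}'').
\]

Take $n=N_i$. With probability tending to $1$, no later generation is present, and the labels in generation $i$ are distinct. So if we reset the thresholds of all earlier generations to $0$, we obtain the market of Proposition \ref{ideal}, up to $o(1)$ in total variation. Take its two stable matchings. Restoring the thresholds adds $1$ to some shifts that were below $\alpha''_{i-1}$, and changes nothing else. No married pair is affected. An affected pair costs the man more than $1$, so it cannot block. Both matchings therefore remain stable, and $W\ge(1-1/i)N_i$ with probability tending to $1$. \qed

\end{document}
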